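\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bI}{\mathbb I}
\newcommand{\G}{\mathcal G}
\newcommand{\Test}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\En}{\mathcal E}
\newcommand{\HH}{\mathbf H}
\newcommand{\nn}{\mathbf n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The vanishing electron-mass limit for a plasma in an arbitrary domain}
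\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the zero-electron-mass limit of weak solutions to the Navier--Stokes--Poisson system with ill-prepared data on an arbitrary uniformly $C^3$ domain. Nothing is assumed about the spectrum of the Neumann Laplacian or the shape of the domain at infinity. If the viscosity is proportional to the electron mass, the limit solves the damped incompressible Navier--Stokes system. If it is of smaller order, the limit solves the damped Euler system. The latter result holds on the whole life span of the Euler solution for every Debye length outside a set of Hausdorff dimension zero, provided the part of the data carried by acoustic eigenfunctions is regular. It holds for every Debye length if the acoustic data are regular and either they are small or the time is short. The main tool is a version of the RAGE theorem that is uniform in space.
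\end{abstract}

\section{Introduction}

When the electron mass is neglected, the electron gas in a plasma is expected to move as an incompressible fluid. For general data this motion is accompanied by fast acoustic waves, whose fate depends on the domain $\Omega\subset\R^3$. Our aim is to identify the limit without knowing in advance how these waves behave.

\subsection{Equations}

Let $\bar n>0$ be the constant density of ions, $m_e$ the electron-to-ion mass ratio, $p$ the pressure, $\mu$ the viscosity and $\tau$ the relaxation time. The electron density $n$, the velocity $u$ and the potential $\Phi$ obey
\begin{gather*}
\partial_t n+\Div(nu)=0,\qquad \Delta\Phi=n-\bar n,\\
m_e\big(\partial_t(nu)+\Div(nu\otimes u)+nu/\tau\big)+\nabla p(n)=\mu\Div\bS(\nabla u)+n\nabla\Phi,
\end{gather*}
where $\bS(\nabla u)=\nabla u+\nabla^tu-\frac23\Div u\,\bI$. We set
\[
\ep^2=\frac{m_e}{p'(\bar n)},\quad \nu=\frac{\mu}{m_e\bar n},\quad \kappa=\frac{\bar n}{p'(\bar n)},\quad
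\vr=\frac n{\bar n},\quad \phi=\frac{\Phi}{\ep\bar n},\quad P(\vr)=\frac{p(\bar n\vr)}{\bar np'(\bar n)} .
\]
Thus $P'(1)=1$, and $\kappa^{-1/2}$ is the \emph{Debye length}. The system becomes
\begin{gather}
\partial_t\vr+\Div(\vr u)=0,\qquad \Delta\phi=N:=\frac{\vr-1}{\ep},\label{s1}\\
\partial_t(\vr u)+\Div(\vr u\otimes u)+\frac1{\ep^2}\nabla P(\vr)=\nu\Div\bS(\nabla u)+\frac\kappa\ep\vr\nabla\phi-\frac1\tau\vr u .\label{s2}
\end{gather}
The boundary is slippery and insulated,
\begin{equation}\label{s3}
u\cdot\nn=0,\quad [\bS(\nabla u)\nn]\times\nn=0,\quad \nabla\phi\cdot\nn=0\quad\text{on }\partial\Omega,
\end{equation}
and $u,\phi$ vanish at infinity. We let $\ep\to0$, either with $\nu>0$ fixed or with $\nu=\nu_\ep\to0$.

\subsection{Ill-prepared initial data}

We only require the initial energy to be bounded, so the acoustic waves have amplitude of order one. Well-prepared data were treated by Al\`i, Chen, J\"ungel and Peng \cite{ACJP} on the torus, and by Li, Zhou and Liao \cite{LZL} in bounded planar domains. For ill-prepared data and smooth solutions in the whole space, see Al\`i and Chen \cite{AC}, Xu and Zhang \cite{XZ}, and Li and Liao \cite{LL}. Resonances are singled out in \cite{XZ} as the obstacle when there is no dispersion.

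For the related low Mach number limit, Masmoudi \cite{M} studied the inviscid limit of weak solutions in the whole space and on the torus. Recent results in domains with boundaries, such as those of Sun \cite{Sun} and Ou and Wang \cite{OW}, concern strong solutions on a short time interval.

\subsection{Spatial domain}\label{SD}

Throughout, $\Omega$ is a \emph{uniform $C^3$ domain}. This means that $\Omega$ is open and connected, and that in a neighbourhood of fixed size of each boundary point it is, after a rigid motion, the subgraph of a function whose $C^3$ norm is bounded by a fixed constant. The domain may be bounded or unbounded.

The closest earlier work is that of Donatelli, Feireisl and Novotn\'y \cite{DFN}. They obtained the viscous limit on such domains when the Neumann Laplacian $\Delta_N$ has no eigenvalues. They obtained the inviscid limit on the \emph{waveguides} $B\times\R^L$, $L=1,2,3$, with $B\subset\R^{3-L}$ smooth and bounded, by means of $L^1$--$L^\infty$ estimates. They also remarked that absence of eigenvalues does not appear to suffice for the inviscid limit.

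\subsection{Asymptotic limit}

We remove both restrictions on the domain. The viscous limit holds for every $\Omega$ and every $\kappa$ (Theorem \ref{T1}). The main result, Theorem \ref{T2}, gives the inviscid limit and the acoustic profile on the life span of the Euler solution, for every $\Omega$ and all $\kappa$ outside a set of dimension zero. This set is empty for waveguides. For exceptional $\kappa$ the description of the profile can be false (Proposition \ref{Pball}), but we still obtain the Euler limit for short times or small acoustic data (Theorem \ref{T3}).

The classical RAGE theorem shows that waves in the continuous subspace leave compact sets. The inviscid limit requires more, since a wave that stays concentrated while it travels could still interact with itself. Theorem \ref{Trage} excludes this for almost every $\kappa$, which is the mass of the underlying Klein--Gordon equation.

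Several ingredients are borrowed. Varying the mass to remove resonances between eigenvalues is standard in normal form theory \cite{B,BBGI}. Cuccagna \cite{C} excluded exceptional masses to get dispersion for one-dimensional periodic potentials. Our proof of Theorem \ref{Trage} combines the Hal\'asz--Montgomery large values method \cite{Mo} with the $L^4$ argument of Fefferman and C\'ordoba \cite{F}. We also use the local cancellation of Lions and Masmoudi \cite{LM}, Schochet's filtering \cite{S2} and his use of time derivatives near a boundary \cite{S1}, and the relative energy method as in \cite{DFN,M}.

Section \ref{sw} defines weak solutions and Section \ref{main} states the results. Section \ref{ub} collects the uniform bounds. Section \ref{ac} treats the acoustic equation and the uniform RAGE theorem. The limits are carried out in Sections \ref{visc}--\ref{all}.

\section{Weak solutions}\label{sw}

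As in \cite{DFN}, we assume
\begin{equation}\label{pres}
p\in C[0,\infty)\cap C^2(0,\infty),\quad p(0)=0,\quad p'>0,\quad \lim_{n\to\infty}p'(n)n^{-2/3}\in(0,\infty).
\end{equation}
Define $E$ by $E''(\vr)=P'(\vr)/\vr$ and $E(1)=E'(1)=0$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $\ip fg=\int_\Omega f\cdot g\,dx$, extended \emph{bilinearly} to complex fields.

Let $\G$ be the closure of $\nabla W^{1,2}(\Omega)$ in $L^2$, let $\HH^\perp$ be the orthogonal projection onto $\G$, and put $\HH=I-\HH^\perp$. The range of $\HH$ consists of the solenoidal fields with zero normal trace. The requirement $\nabla\phi\in\G$ expresses the condition on $\phi$ at infinity.

A \emph{weak solution} with data $(\vr_0,u_0,\nabla\phi_0)$ is a triple such that $\vr\ge0$, $u\in L^2(0,T;W^{1,2})$, $u\cdot\nn=0$, $\nabla\phi\in L^\infty(0,T;\G)$, and the following hold for a.a.\ $t\in(0,T)$.
\begin{itemize}
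\item For $\psi\in C^1_c([0,T]\times\overline\Omega)$,
\begin{equation}\label{w1}
\big[\ip\vr\psi\big]_0^t=\int_0^t\ip\vr{\partial_t\psi}+\ip{\vr u}{\nabla\psi}\,ds,\qquad
\ip{\nabla\phi}{\nabla\psi}=-\ip N\psi .
\end{equation}
\item For $\xi\in C^1_c([0,T]\times\overline\Omega;\R^3)$ with $\xi\cdot\nn=0$,
\begin{equation}\label{w2}
\big[\ip{\vr u}\xi\big]_0^t=\int_0^t\Big\langle\vr u,\partial_t\xi-\frac\xi\tau\Big\rangle
+\Big\langle\vr u\otimes u+\frac{P(\vr)}{\ep^2}\bI-\nu\bS(\nabla u),\nabla\xi\Big\rangle
+\frac\kappa\ep\ip{\vr\nabla\phi}\xi\,ds .
\end{equation}
\item The energy inequality holds:
\begin{equation}\label{w3}
\Big[\int_\Omega\frac12\vr|u|^2+\frac{E(\vr)}{\ep^2}+\frac\kappa2|\nabla\phi|^2dx\Big]_0^t
+\int_0^t\frac\nu2\|\bS(\nabla u)\|^2+\frac1\tau\|\sqrt\vr u\|^2\,ds\le0 .
\end{equation}
\end{itemize}
Inequality \eqref{w3} is a special case of the relative entropy inequality imposed on the suitable weak solutions of \cite{DFN}, where existence is also discussed. Our results apply to any family of weak solutions. We usually drop the index $\ep$.

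\section{Main results}\label{main}

\subsection{Ill-prepared initial data}

We assume that $\vr_0=1+\ep N_{0,\ep}$, that $\nabla\phi_{0,\ep}\in\G$ solves the weak Neumann problem $\Delta\phi_{0,\ep}=N_{0,\ep}$, and that
\begin{equation}\label{data}
\|N_{0,\ep}\|_{L^2\cap L^\infty}+\|u_{0,\ep}\|+\|\nabla\phi_{0,\ep}\|\le c .
\end{equation}

The map $\nabla(-\Delta_N)^{-1/2}$ is unitary from $(\ker\Delta_N)^\perp$ onto $\G$. It carries $-\Delta_N$ to a self-adjoint operator $A=-\nabla\Div$ on $\G$, whose eigenvalues are the positive eigenvalues of $-\Delta_N$. We put
\[
\omega=(A+\kappa)^{1/2},\qquad \omega_\lambda=(\lambda+\kappa)^{1/2}.
\]
Let $P_\lambda$, $P_p$, $P_c$ and $\Pi_b$ be the orthogonal projections of $L^2$ onto $\ker(A-\lambda)$, onto the pure point and continuous subspaces of $A$, and onto $\G_b=1_{[0,b]}(A)\G$. Spaces are complexified when needed.

\subsection{Asymptotic limit for positive viscosity}

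\begin{Theorem}\label{T1}
Let $\Omega$ be any uniform $C^3$ domain, let $\kappa,\nu>0$ be fixed, and assume \eqref{pres} and \eqref{data}. Then $\esssup_t\|\vr-1\|_{L^2+L^{5/3}}\le c\ep$. Along a subsequence, $u_{0,\ep}\rightharpoonup U_0$ in $L^2$ and
\[
u\rightharpoonup U\ \text{ in }L^2(0,T;W^{1,2}),\qquad \HH u\to U\ \text{ in }L^2((0,T)\times K)
\]
for each compact $K\subset\overline\Omega$. The field $U=\HH U$ is a weak solution of the damped Navier--Stokes system:
\begin{equation}\label{NS}
\int_0^T\ip U{\partial_t\xi-\xi/\tau}+\ip{U\otimes U-\nu\bS(\nabla U)}{\nabla\xi}\,dt=-\ip{U_0}{\xi(0)}
\end{equation}
for all $\xi\in C^1_c([0,T)\times\overline\Omega;\R^3)$ with $\Div\xi=0$ and $\xi\cdot\nn=0$.
\end{Theorem}

If there are no eigenvalues, $u$ itself converges strongly on compact sets \cite{DFN}. That hypothesis is necessary for this stronger conclusion, see Remark \ref{Rstrong}.

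\subsection{Inviscid limit}

Suppose now that, in addition to \eqref{data},
\begin{equation}\label{data2}
\nu_\ep\to0,\qquad (u_{0,\ep},N_{0,\ep},\nabla\phi_{0,\ep})\to(u_0,N_0,\nabla\phi_0)\ \text{ in }L^2 .
\end{equation}
Suppose also that the damped Euler system has a regular solution on $[0,T]$:
\begin{equation}\label{euler}
\begin{gathered}
v=\HH v\in C([0,T];W^{k,2})\cap C^1([0,T];W^{k-1,2}),\quad k>5/2,\\
\HH[\partial_tv+v\cdot\nabla v+v/\tau]=0,\qquad v(0)=\HH u_0 .
\end{gathered}
\end{equation}
The acoustic datum is $Z_0=\HH^\perp u_0+i\omega\nabla\phi_0$, and the \emph{acoustic profile} is
\begin{equation}\label{prof}
Z=e^{-t/2\tau}e^{-it\omega/\ep}\Big(P_cZ_0+\sum_\lambda B_\lambda(t)\Big),\qquad
\partial_tB_\lambda+P_\lambda(v\cdot\nabla B_\lambda)=0,\quad B_\lambda(0)=P_\lambda Z_0 .
\end{equation}
By \eqref{ell} below, $P_\lambda(v\cdot\nabla)$ is bounded on $\ker(A-\lambda)$, and it is skew-adjoint there. So $B_\lambda$ exists on $[0,T]$ and has constant norm. We set
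\begin{equation}\label{WF}
W=\RE Z,\qquad F=\omega^{-1}\IM Z,\qquad \sigma=\Div F .
\end{equation}

\begin{Theorem}\label{T2}
For every uniform $C^3$ domain $\Omega$ there is a set $\K(\Omega)\subset(0,\infty)$ of Hausdorff dimension zero with the following property. Let $\kappa\notin\K(\Omega)$, assume \eqref{pres}, \eqref{data}, \eqref{data2}, \eqref{euler}, and let $P_pZ_0\in D(\omega^k)$ for some $k>5/2$. Then
\begin{equation}\label{C1}
\esssup_{t\in(0,T)}\Big(\|\sqrt\vr u-v-W\|+\|N-\sigma\|_{L^2+L^1}+\|\nabla\phi-F\|\Big)\to0 .
\end{equation}
In particular,
\begin{equation}\label{C2}
\esssup_{t\in(0,T)}\big\|\HH[\sqrt\vr u]-v\big\|\to0,\qquad \sqrt\vr u\rightharpoonup v\ \text{ in }L^2((0,T)\times\Omega).
\end{equation}
The last convergence is strong on $(0,T)\times K$ for all compact $K$ if and only if $P_pZ_0=0$.

The set $\K(\Omega)$ is at most countable if $\Omega$ is bounded, or if it coincides outside a ball with a waveguide or a half-space. In the latter cases it is empty when $\Delta_N$ has no eigenvalues.
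\end{Theorem}

\begin{Remark}
If there are no eigenvalues, no regularity of the acoustic data is required. Waveguides have $\K(\Omega)=\emptyset$, so the inviscid result of \cite{DFN} is recovered. We state the convergence of the initial electric field explicitly, because the initial relative energy must vanish. Exterior domains, trapping or not, also have $\K(\Omega)=\emptyset$, since they have no eigenvalues by Rellich's theorem.
\end{Remark}

\begin{Theorem}\label{T3}
Let $\Omega$ be any uniform $C^3$ domain and let $\kappa>0$ be arbitrary. Assume \eqref{pres}, \eqref{data}, \eqref{data2}, \eqref{euler} and $Z_0\in D(\omega^3)$. There is a constant $C$, depending only on $\Omega,\kappa,P,\tau$ and $\sup_t\|v\|_{W^{1,\infty}}$, such that \eqref{C2} holds whenever
\begin{equation}\label{small}
\|\omega^3Z_0\|\,(e^{CT}-1)<1 .
\end{equation}
\end{Theorem}

The exceptional set cannot be removed from Theorem \ref{T2}.

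\begin{Proposition}\label{Pball}
Let $\Omega$ be the unit ball and $p(n)=n^{5/3}$. For infinitely many $\kappa$ there are data satisfying all the other hypotheses of Theorem \ref{T2} for which \eqref{C1} fails, for every $T>0$ and every family of weak solutions.
\end{Proposition}

\begin{Remark}
We do not know whether the weaker conclusion \eqref{C2} holds for $\kappa\in\K(\Omega)$ without \eqref{small}. Nor do we know whether the regularity of $P_pZ_0$ is necessary.
\end{Remark}

\section{Uniform bounds}\label{ub}

From now on, $O(\ep)$ and $o(1)$ are uniform in $t\in[0,T]$. They may depend on test functions and on frequency cut-offs. Put
\[
M=\ep^{-1}\operatorname{sgn}(\vr-1)\sqrt{2E(\vr)},\qquad Y=(Y^1,Y^2,Y^3)=(\sqrt\vr u,M,\nabla\phi),
\]
and $\|Y\|^2=\|Y^1\|^2+\|Y^2\|^2+\kappa\|Y^3\|^2$. The energy is exactly $\frac12\|Y\|^2$, so
\begin{equation}\label{b1}
\esssup_t\|Y\|^2+\nu\int_0^T\|\bS(\nabla u)\|^2dt\le c .
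\end{equation}
By \eqref{pres}, $E(\vr)$ is comparable to $(\vr-1)^2$ for $\vr\le2$ and to $\vr^{5/3}$ for $\vr\ge2$. Moreover $2E=(\vr-1)^2+O(|\vr-1|^3)$ near $1$. Hence
\[
|\sqrt\vr-1|^2+|\sqrt\vr-1|^3+\ep|N-M|\le cE(\vr),
\]
and we obtain
\begin{gather}
\|\vr u-Y^1\|_{L^1}+\|N-M\|_{L^1}+\|\sqrt\vr-1\|_{L^3}^{3/2}\le c\ep,\qquad |\{|\vr-1|>\eta\}|\le c(\eta)\ep^2,\label{b2}\\
\|N1_{\vr\le2}\|\le c,\qquad \|N1_{\vr>2}\|_{L^{5/3}}\le c\ep^{1/5}.\label{b3}
\end{gather}

Let $q=P''(1)/2$ and $r=\ep^{-2}\big(P(\vr)-P(1)-(\vr-1)\big)-qM^2$. Then $|r|\le\varpi(|\vr-1|)M^2$, with $\varpi$ bounded and $\varpi(0+)=0$. Split $\Omega$ according to whether $|\vr-1|\le\eta$, use \eqref{b2}, and let $\ep\to0$ and then $\eta\to0$. This gives
\begin{equation}\label{b4}
\|r\|_{L^1}\le c\|M-\sigma\|^2+o(1)
\end{equation}
for any family $\sigma$ bounded in $L^2\cap L^\infty$, with $c$ depending only on $P$.

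\section{Acoustic equation}\label{ac}

\subsection{Neumann Laplacian}

A field $F\in\G$ belongs to $D(\omega)$ exactly when $\Div F\in L^2$ and $F\cdot\nn=0$. In that case $\|\omega F\|^2=\|\Div F\|^2+\kappa\|F\|^2$. Locally $F=\nabla\psi$, where $\psi$ solves a Neumann problem with right-hand side $\Div F$. The local $L^2$ and Schauder estimates \cite{ADN}, which are uniform over the charts, give
\begin{equation}\label{ell}
\|F\|_{W^{j,2}}+\|\Div F\|_{W^{j-1,2}}\le c\|\omega^jF\|\quad(j=1,2),\qquad
\|F\|_{C^{1,\alpha}(\overline\Omega)}\le c\|\omega^kF\|\quad(k>\tfrac52),
\end{equation}
for some $\alpha=\alpha(k)>0$. For the last bound, take $k\le3$ and note that $\Div F\in D((-\Delta_N)^{(k-1)/2})\subset W^{k-1,2}\subset C^\alpha$. Since $\nabla\Div F=-AF$, we also have $\|\Div F\|_{W^{2,2}}\le c\|\omega^3F\|$.

Let $\Test$ be the space of fields in $W^{1,2}\cap W^{1,\infty}\cap C^1(\overline\Omega)$ that are tangent to $\partial\Omega$. By \eqref{ell}, $\G_b$ embeds continuously in $\Test$. The solenoidal fields of $\Test$ are dense in the range of $\HH$. Indeed, an element of that range which is orthogonal to all solenoidal $C_c^\infty$ fields is the gradient of a harmonic function with zero Neumann data. It therefore lies in $\Test$, by the same local estimates.

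Finally, for all $h\in W^{1,2}(\Omega;\R^3)$ and $b\ge1$,
\begin{equation}\label{tail}
\|(\HH^\perp-\Pi_b)h\|\le cb^{-1/4}\|h\|_{W^{1,2}} .
\end{equation}
To see this, let $\zeta=\min\{1,b^{1/2}\operatorname{dist}(x,\partial\Omega)\}$. The trace inequality gives $\|(1-\zeta)h\|\le cb^{-1/4}\|h\|_{W^{1,2}}$ and $\|A^{1/2}\HH^\perp(\zeta h)\|=\|\Div(\zeta h)\|\le cb^{1/4}\|h\|_{W^{1,2}}$.

\subsection{Abstract formulation}

By \eqref{b3} and elliptic regularity, $\phi\in W^{2,5/3}_{\rm loc}(\overline\Omega)$. This justifies the identity $\ip{N\nabla\phi}\xi=-\ip{\nabla\phi\otimes\nabla\phi-\frac12|\nabla\phi|^2\bI}{\nabla\xi}$ for tangent $\xi$. Set
\[
\bT(Y)=Y^1\otimes Y^1+q(Y^2)^2\,\bI-\kappa\Big(Y^3\otimes Y^3-\frac12|Y^3|^2\bI\Big).
\]
Then \eqref{w2} reads
\begin{multline}\label{mom}
\big[\ip{\vr u}\xi\big]_0^t=\int_0^t\ip{\vr u}{\partial_t\xi-\xi/\tau}+\frac1\ep\Big(\ip N{\Div\xi}+\kappa\ip{\nabla\phi}\xi\Big)\\
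+\ip{\bT(Y)+r\bI-\nu\bS(\nabla u)}{\nabla\xi}\,ds .
\end{multline}
A cut-off at infinity extends \eqref{mom} to $\xi\in C([0,T];\Test)$ with $\partial_t\xi\in C([0,T];L^2\cap C_b)$. The singular term vanishes for solenoidal $\xi$, so
\begin{equation}\label{slow}
t\mapsto\ip{\vr u}\xi\ \text{ is bounded in }W^{1,2}(0,T)\quad\text{for each solenoidal }\xi\in\Test .
\end{equation}
For $\xi\in\G_b$ the singular term equals $\ep^{-1}\ip{\nabla\phi}{\omega^2\xi}$. Next, \eqref{w1} yields
\begin{equation}\label{cont}
\big[\ip{\nabla\phi}g\big]_0^t=\int_0^t\ip{\nabla\phi}{\partial_tg}-\frac1\ep\ip{\vr u}g\,ds,\qquad g\in C^1([0,T];\G_b).
\end{equation}
This holds first for $g$ with spectrum away from $0$, where $g=\nabla\psi$ with $\psi\in W^{1,2}\cap W^{1,\infty}$, and then for all $g$ by density. In particular,
\begin{equation}\label{weak0}
\HH^\perp Y^1\rightharpoonup0\quad\text{in }L^2((0,T)\times\Omega).
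\end{equation}
If $g$ is real and $Ag=\lambda g$, the amplitude $a=\ip{\vr u}g+i\omega_\lambda\ip{\nabla\phi}g$ satisfies
\begin{equation}\label{mode}
\frac d{dt}\big(e^{i\omega_\lambda t/\ep}a\big)=e^{i\omega_\lambda t/\ep}\Big(\ip{\bT(Y)+r\bI-\nu\bS(\nabla u)}{\nabla g}-\frac1\tau\ip{\vr u}g\Big).
\end{equation}

\subsection{A uniform RAGE theorem}

In this subsection $A$ may be any operator with the stated properties.

\begin{Theorem}\label{Trage}
Let $A\ge0$ be self-adjoint on a separable closed subspace of $L^2(X;\mathbb C^d)$, where $X$ is a $\sigma$-finite measure space. Suppose that $1_{[0,b]}(A)$ is bounded from $L^2$ to $L^\infty$ for every $b$. Then, for all $\kappa>0$ outside a set of Hausdorff dimension zero,
\begin{equation}\label{rage}
\lim_{S\to\infty}\frac1S\int_0^S\big\|e^{-is\sqrt{A+\kappa}}f\big\|_{L^4(X)}^4\,ds=0
\end{equation}
for every $f$ in the continuous subspace of $A$ with bounded spectral support.
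\end{Theorem}

The point is that, on a given time scale, only boundedly many masses can be bad.

\begin{Proposition}\label{Pbad}
Let $f$ be as in Theorem \ref{Trage} with $\|f\|=1$, let $I\subset(0,\infty)$ be a compact interval, and let $\gamma>0$. Let $\mathcal B_S$ be the set of $\kappa\in I$ for which the average in \eqref{rage} exceeds $\gamma$. There are $n$ and $R$, independent of $S\ge1$, such that $\mathcal B_S$ is covered by $n$ intervals of length $2R/S$.
\end{Proposition}

\begin{proof}
Let $\mu$ be the spectral measure of $f$. It has no atoms and is supported in some $[0,b]$. Let $\Lambda$ bound the norm of $1_{[0,b]}(A):L^2\to L^\infty$. The constants $c$ below are independent of $S,R,n$.

\emph{Step 1: discretization.} Put $\lambda_j=jh/S$, $f_j=1_{[\lambda_j,\lambda_{j+1})}(A)f$, $\mu_j=\|f_j\|^2$, and
\[
u_\kappa(s,x)=\sum_je^{-is\sqrt{\lambda_j+\kappa}}f_j(x),\qquad w(x)=\sum_j|f_j(x)|^2 .
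\]
Then $\sum\mu_j=\int w=1$. For a.e.\ $x$ and all scalars $c_j$,
\begin{equation}\label{r1}
\Big|\sum c_jf_j(x)\Big|^2\le\Lambda^2\sum|c_j|^2\mu_j .
\end{equation}
For $s\le S$, the function $u_\kappa$ differs from the exact wave by $O(h)$ in $L^2\cap L^\infty$. We fix $h$ so small that the time average of $\|u_\kappa\|_{L^4}^4$ exceeds $\gamma/2$ for $\kappa\in\mathcal B_S$. Let $\eta^2=\gamma/4$ and
\[
\mathcal Z_\kappa(x)=\{s\in[0,S]:|u_\kappa(s,x)|>\eta\},\qquad z_\kappa(x)=|\mathcal Z_\kappa(x)|/S .
\]
We will majorize $1_{[0,S]}(s)$ by $\chi(s/S)$, where $\chi\ge0$ is integrable and $\hat\chi$ is supported in $[-1,1]$. The frequencies $\sqrt{\lambda_j+\kappa}$ are separated by a fixed multiple of $1/S$. So this majorant gives $S^{-1}\int_0^S|u_\kappa|^2ds\le cw$. Since also $|u_\kappa|\le\Lambda$ and $\|u_\kappa\|=1$, we have
\begin{equation}\label{r2}
z_\kappa\le cw,\qquad \int_Xz_\kappa\,dx\ge c_0:=\frac{\gamma}{4\Lambda^4}\quad\text{for }\kappa\in\mathcal B_S .
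\end{equation}

\emph{Step 2: two different masses.} Let $\kappa,\kappa'\in I$ with $\beta=\kappa'-\kappa\ge R/S$ and $R\ge1$. Put $\xi_j=\sqrt{\lambda_j+\kappa}$ and $\xi_j'=\sqrt{\lambda_j+\kappa'}$. For a set $L$ of indices, let
\[
m_L^{\kappa\kappa'}(s,s')=\sum_{j\in L}\mu_je^{-i(s\xi_j-s'\xi_j')} .
\]
We claim that
\begin{equation}\label{r3}
\frac1{S^2}\int_0^S\!\!\int_0^S|m_L^{\kappa\kappa'}|^4\,ds\,ds'\le c\,\vartheta(R)\sum_{j\in L}\mu_j^2,
\end{equation}
where $\vartheta(R)$ is the largest $\mu$-measure of an interval of length $cR^{-1/2}$. Note that $\vartheta(R)\to0$ as $R\to\infty$.

Use the majorant in both variables. The left side of \eqref{r3} is then at most $c\sum\mu_{j_1}\mu_{j_2}\mu_{j_3}\mu_{j_4}$, where the sum runs over quadruples in $L$ such that
\[
|\xi_{j_1}+\xi_{j_2}-\xi_{j_3}-\xi_{j_4}|\le1/S,\qquad |\xi'_{j_1}+\xi'_{j_2}-\xi'_{j_3}-\xi'_{j_4}|\le1/S .
\]
The function $\Theta(\xi)=\sqrt{\xi^2+\beta}-\xi$ is $2$-Lipschitz. On bounded sets, $\Theta''=\beta(\xi^2+\beta)^{-3/2}\ge\beta/c$. For such a quadruple it follows that
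\[
\frac\beta c\,|\xi_{j_1}-\xi_{j_3}||\xi_{j_1}-\xi_{j_4}|
\le\big|\Theta(\xi_{j_1})+\Theta(\xi_{j_3}+\xi_{j_4}-\xi_{j_1})-\Theta(\xi_{j_3})-\Theta(\xi_{j_4})\big|\le\frac4S .
\]
Thus, after possibly exchanging $j_3$ and $j_4$, we have $|\lambda_{j_1}-\lambda_{j_3}|\le cR^{-1/2}$. For fixed $j_1,j_3$, each of $j_2,j_4$ determines the other up to boundedly many choices. The sum over $j_2,j_4$ is therefore at most $c\sum_L\mu_j^2$. The remaining sum over $j_1,j_3$ is at most $\vartheta(R)$, because $h/S\le c/R$. This proves \eqref{r3}.

\emph{Step 3: large values.} Suppose that $\kappa_1,\dots,\kappa_n\in\mathcal B_S$ have mutual distances at least $R/S$. Write $\mathcal Z_l$ and $z_l$ for $\mathcal Z_{\kappa_l}$ and $z_{\kappa_l}$. For $k\in\mathbb Z$, let
\[
X_k=\{2^{-k-1}<w\le2^{-k}\},\qquad L_k=\{j:\mu_j\le4\eta^{-2}2^{-k}\}.
\]
For $x\in X_k$, the Cauchy--Schwarz inequality gives
\[
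\sum_{j\notin L_k}|f_j(x)|\le\Big(\sum_{j\notin L_k}\frac{|f_j(x)|^2}{\mu_j}\Big)^{1/2}\le\frac\eta2 .
\]
So the part of $u_{\kappa_l}(s,x)$ with $j\in L_k$ has modulus at least $\eta/2$ for $s\in\mathcal Z_l(x)$. Choose unit vectors $e_l(s)\in\mathbb C^d$ whose product with this part equals its modulus, and set
\[
G_j=\sum_l\frac1S\int_{\mathcal Z_l(x)}e_l(s)e^{-is\sqrt{\lambda_j+\kappa_l}}\,ds .
\]
Applying \eqref{r1} to each component, we get
\[
\frac{\eta^2}4\Big(\sum_lz_l\Big)^2\le\Big|\sum_{j\in L_k}G_j\cdot f_j(x)\Big|^2\le d\Lambda^2\sum_{j\in L_k}\mu_j|G_j|^2
\le\frac{d\Lambda^2}{S^2}\sum_{l,l'}\iint_{\mathcal Z_l\times\mathcal Z_{l'}}|m_{L_k}^{\kappa_l\kappa_{l'}}| .
\]
Let $a=\eta^2/(8d\Lambda^2)$. Use $|m|\le1$ for $l=l'$ and $|m|\le a+a^{-3}|m|^4$ for $l\ne l'$. Then, on $X_k$,
\begin{equation}\label{r4}
a\Big(\sum_lz_l\Big)^2\le\sum_lz_l^2+\frac1{a^3S^2}\sum_{l\ne l'}\iint_{\mathcal Z_l\times\mathcal Z_{l'}}|m_{L_k}^{\kappa_l\kappa_{l'}}|^4 .
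\end{equation}

Divide \eqref{r4} by $w$ and integrate over $\{w>0\}$. By \eqref{r2} and Cauchy--Schwarz, the left side gives at least $ac_0^2n^2$. The first term on the right gives at most $cn$. For each $s$, the set of $x$ with $s\in\mathcal Z_l(x)$ has measure at most $\eta^{-2}$. By Fubini's theorem and \eqref{r3}, the last term therefore gives at most
\[
cn^2\vartheta(R)\sum_k2^{k}\sum_{j\in L_k}\mu_j^2
=cn^2\vartheta(R)\sum_j\mu_j^2\sum_{2^k\le4\eta^{-2}/\mu_j}2^k\le cn^2\vartheta(R).
\]
Hence $ac_0^2\le c/n+c\vartheta(R)$, which is false once $n$ and $R$ are large. Fix such $n$ and $R$. A maximal $R/S$-separated subset of $\mathcal B_S$ has fewer than $n$ points, and it provides the covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Trage}]
For every $\alpha>0$, the series $\sum_ln(2R2^{-l})^\alpha$ converges. So $\limsup_l\mathcal B_{2^l}$ has dimension zero. Take the union of these sets over rational $\gamma$, intervals $I$ with rational ends, integers $b$, and $f$ in a countable dense set of unit vectors in the continuous part of the range of $1_{[0,b]}(A)$. This union has dimension zero. Outside it, \eqref{rage} holds for the chosen $f$, since the average at any $S\ge1$ is at most twice the average at the next power of $2$. It extends to all $f$ because $1_{[0,b]}(A):L^2\to L^4$ is bounded.
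\end{proof}

\subsection{The exceptional set}

We return to the acoustic operator. Define $\K(\Omega)$ as the set of $\kappa>0$ for which one of the following conditions fails.
\begin{itemize}
\item[(N)] $\omega_\lambda+\omega_{\lambda'}\ne\omega_{\lambda''}$ for all eigenvalues $\lambda,\lambda',\lambda''$ of $A$, distinct or not.
\item[(D)] $S^{-1}\int_0^S\|e^{-is\omega}f\|_{W^{1,\infty}}ds\to0$ as $S\to\infty$, for all $b$ and all $f\in P_c\G_b$.
\end{itemize}

\begin{Proposition}\label{PK}
The set $\K(\Omega)$ has the size asserted in Theorem \ref{T2}.
\end{Proposition}

\begin{proof}
At any zero of $\kappa\mapsto\omega_\lambda+\omega_{\lambda'}-\omega_{\lambda''}$, the derivative $\frac12(\omega_\lambda^{-1}+\omega_{\lambda'}^{-1}-\omega_{\lambda''}^{-1})$ is positive. So there is at most one zero, and (N) fails for at most countably many $\kappa$. By \eqref{ell}, the waves in (D) are bounded in $C^{1,\alpha}$. Interpolation between $C^{1,\alpha}$ and $L^4$, together with Theorem \ref{Trage}, gives (D) outside a set of dimension zero. In a bounded domain $P_c=0$, and (D) is void.

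It remains to prove (D) for all $\kappa$ when $\Omega$ coincides outside a ball with a waveguide or half-space $\Omega_0$. By density and interpolation, it suffices to show that the averages of $\|\psi(s)\|_{L^\infty}$ tend to zero, where $\psi(s)=e^{-is\sqrt{\kappa-\Delta_N}}\psi_0$. Here $\psi_0$ is a unit vector in the continuous subspace with compact spectral support in $(0,\infty)$.

Take a real $g\in C_c^\infty(0,\infty)$ equal to $1$ on that support. Let $K_s(x,x')$ be the kernel of $\Gamma_s(\sqrt{-\Delta_N})$, where $\Gamma_s(\xi)=g^2(\xi^2)e^{-is\sqrt{\kappa+\xi^2}}$. On $\Omega_0$ we have $\sup|K_s|\le c|s|^{-1/2}$. For a waveguide this follows by stationary phase in each of finitely many transverse modes, and for a half-space by reflection.

To compare the two domains we argue as in \cite{CGT}. For $|s|\le S$, split $\Gamma_s=\Gamma'+\Gamma''$, where the Fourier transform of $\Gamma'$ is supported in a fixed compact set and $\sup(1+\xi^2)^2|\Gamma''|$ is as small as we please. By finite speed of propagation, the kernels of $\Gamma'$ on the two domains agree for large $|x|$. The kernels of $\Gamma''$ are uniformly small, because $(1-\Delta_N)^{-1}$ maps $L^2$ to $L^\infty$. So for each $\eta>0$ there is $S_0$, and for each $S>S_0$ there is $R$, such that
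\[
|K_s(x,x')|\le\eta^2/2\qquad\text{for }S_0\le|s|\le S,\ |x|>R .
\]

Suppose that $|\psi(s_l,x_l)|>\eta$ with $|x_l|>R$ at $n$ times $s_l$, which are $S_0$-separated and lie in an interval of length $S$. The functionals $h\mapsto\big(g(-\Delta_N)e^{-is_l\sqrt{\kappa-\Delta_N}}h\big)(x_l)$ have bounded norms, and their mutual inner products are at most $\eta^2/2$ in modulus. Adding them with suitable phases gives $n^2\eta^2\le cn+n^2\eta^2/2$, so $n\le c\eta^{-2}$. Thus $\sup_{|x|>R}|\psi|>\eta$ on at most a fraction $cS_0/(\eta^2S)$ of each such interval.

On $\{|x|\le R\}$ we use the classical RAGE theorem \cite[Theorem 5.8]{CFKS}: the time average of $\|\mathcal C\psi(s)\|$ tends to zero for each compact operator $\mathcal C$. We apply it to $g(-\Delta_N)$, viewed as a map into $C(\overline\Omega\cap\{|x|\le R\})$. Letting $S\to\infty$ and then $\eta\to0$ finishes the proof.
\end{proof}

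\section{Compactness of the solenoidal part -- proof of Theorem \ref{T1}}\label{visc}

The bound on the density is \eqref{b3}. By \cite[Proposition 4.1]{DFN}, there is $\delta>0$ such that
\[
\|u\|_{W^{1,2}}^2\le c\Big(\|\bS(\nabla u)\|^2+\int_{\Omega\setminus V}|u|^2dx\Big)\qquad\text{whenever }|V|<\delta .
\]
With $V=\{\vr<1/2\}$, this shows that $u$ is bounded in $L^2(0,T;W^{1,2})$. By \eqref{b2} and the embedding $W^{1,2}\subset L^6$, we have $\sqrt\vr u-u\to0$ in $L^2((0,T)\times\Omega)$.

The field $V_\ep=\HH^\perp u$ is bounded in $L^2(0,T;D(\omega))$, since $\Div V_\ep=\Div u$. It tends weakly to zero by \eqref{weak0}. So, along a subsequence, both $u$ and $\HH u$ converge weakly to a field $U$ in $L^2(0,T;W^{1,2})$. By \eqref{slow} and density, $\ip{\HH u}\xi\to\ip U\xi$ in $L^2(0,T)$ for every $\xi\in L^2$. Together with Rellich's theorem, this gives $\HH u\to U$ in $L^2((0,T)\times K)$.

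Use \eqref{mom} with $\xi$ as in \eqref{NS}. The mixed products of $\HH u$ and $V_\ep$ disappear in the limit. It only remains to show that
\begin{equation}\label{LMc}
\int_0^T\ip{V_\ep\otimes V_\ep-\kappa\nabla\phi\otimes\nabla\phi}{\nabla\xi}\,dt\to0 .
\end{equation}
Let $F_b=\Pi_b\nabla\phi$, and define $V_b\in\G_b$ by $\ip{V_b}g=\ip{\vr u}g$ for $g\in\G_b$. Then
\begin{equation}\label{trunc}
\|V_\ep-V_b\|_{L^2((0,T)\times\Omega)}+\esssup_t\|\nabla\phi-F_b\|\le cb^{-1/2}+o(1).
\end{equation}
The first bound follows from the bound in $D(\omega)$ and \eqref{b2}. For the second, take a unit vector $g=\nabla\psi$ with bounded spectral support in $(b,\infty)$, $b\ge1$. Then $\|\psi\|\le b^{-1/2}$ and $\|\psi\|_{L^{5/2}}\le c$, and we apply \eqref{b3} to $\ip{\nabla\phi}g=-\ip N\psi$.

By \eqref{mom} and \eqref{cont},
\[
\ep\partial_tF_b=-V_b,\qquad \ep\partial_tV_b=-\nabla\sigma_b+\kappa F_b+\ep h,
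\]
where $\sigma_b=\Div F_b$ and $h$ is bounded in $L^2(0,T;\G_b)$. Since $V_b,F_b$ are tangent gradients and $\xi$ is solenoidal,
\[
\ep\frac d{dt}\ip{\sigma_bV_b}\xi=\ip{V_b\otimes V_b-\kappa F_b\otimes F_b}{\nabla\xi}+\ep\ip{\sigma_bh}\xi+\ep\ip{\sigma_bV_b}{\partial_t\xi}.
\]
So \eqref{LMc} holds for the truncated fields. By \eqref{trunc} it holds as stated, and Theorem \ref{T1} is proved.

\begin{Remark}\label{Rstrong}
Suppose that $Ag=\lambda g$ and $\ip{U_0}g\ne0$. By \eqref{mode}, a subsequence of $e^{i\omega_\lambda t/\ep}a$ converges uniformly to a continuous function that is nonzero at $t=0$. Hence $\ip ug$ does not tend to zero in $L^2(0,T)$, and $u$ cannot converge strongly on all compact sets.
\end{Remark}

\section{Zero viscosity limit -- proof of Theorem \ref{T2}}\label{inv}

\subsection{Relative energy}\label{RE}

Fix $b$. In this subsection $Z\in C^1([0,T];\G_b)$ is any complex family such that $Z$ and
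\[
\dot Z:=\partial_tZ+\frac i\ep\omega Z
\]
are bounded in $L^2$, uniformly in $t$ and $\ep$. Define $W,F,\sigma$ by \eqref{WF}, so that
\begin{equation}\label{lin}
\partial_tW=\ep^{-1}\omega^2F+\RE\dot Z,\qquad \partial_tF=-\ep^{-1}W+\omega^{-1}\IM\dot Z .
\end{equation}
Put
\[
U=v+W,\qquad Y_*=(U,\sigma,F),\qquad y=Y-Y_*,\qquad \En=\tfrac12\|y\|^2 .
\]
Combining \eqref{mom}, \eqref{cont} and \eqref{lin} with \eqref{b2}, we find
\begin{equation}\label{star}
\int_0^t\ip{y^1}{\ep\partial_tg}+\ip{y^3}{\omega^2g}\,ds=O(\ep),\qquad
\int_0^t\ip{y^3}{\ep\partial_tg}-\ip{y^1}g\,ds=O(\ep).
\end{equation}
Here $g\in C^1([0,T];\G_{b'})$, with any fixed $b'$, may depend on $\ep$ as long as $g$ and $\ep\partial_tg$ stay bounded.

\begin{Lemma}\label{Lav}
Let $\theta\in\R$, and let $a,a'\in C([0,T];L^2(\Omega;\mathbb C^3))$ be independent of $\ep$. Assume that $a'-i\theta a$ is orthogonal to $\ker(\omega^2-\theta^2)$ for all $t$. If $\theta=0$, assume also that $\HH a=0$. Then
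\[
\int_0^te^{-i\theta s/\ep}\big(\ip{y^1}a+\ip{y^3}{a'}\big)ds=o(1).
\]
\end{Lemma}

\begin{proof}
The pairs $(a,a')$ for which the conclusion holds form a closed subspace of $L^1(0,T;L^2)^2$. It contains $(0,\HH a')$, because $y^3\in\G$. If $\theta\ne0$, it contains $(\HH a,0)$, by \eqref{slow}, integration by parts and density.

Multiply test functions $h,h'\in C^1([0,T];\G_{b'})$ by $e^{-i\theta s/\ep}$ and use them in the two relations \eqref{star}. This shows that the subspace contains $(-i\theta h-h',\ \omega^2h-i\theta h')$. Choosing $h'=-a-i\theta h$, we get all pairs $(a,\ i\theta a+(\omega^2-\theta^2)h)$ with $a,h\in C^1([0,T];\G_{b'})$. As $b'$ and $h$ vary, the fields $(\omega^2-\theta^2)h$ are dense in the orthogonal complement of the kernel in $\G$.
\end{proof}

Write $D(U)$ for the symmetric gradient, and set
\begin{equation}\label{Q}
\begin{aligned}
Q_1&=W/\tau+2D(v)W+2D(W)v+\nabla|W|^2,\\
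Q_3&=-2\kappa D(U)F+\kappa F\Div W-2q\nabla(\sigma\Div W).
\end{aligned}
\end{equation}

\begin{Lemma}\label{Lrel}
With $c$ depending only on $P$, we have for a.a.\ $t$
\begin{equation}\label{rel}
\En(t)\le\En(0)+c\int_0^t\|\nabla U\|_{L^\infty}\En\,ds-\int_0^t\ip{y^1}{\RE\dot Z+Q_1}+\ip{y^3}{\omega\IM\dot Z+Q_3}\,ds+o(1).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{b2} and \eqref{w1},
\[
\En=\tfrac12\|Y\|^2-\ip{\vr u}U-\ip{\nabla\phi}{\omega^2F}+\tfrac12\big(\|v\|^2+\|Z\|^2\big)+O(\ep).
\]
Apply \eqref{w3}, then \eqref{mom} with $\xi=U$, and \eqref{cont} with $g=\omega^2F$. The terms of order $1/\ep$ cancel by \eqref{lin}. The viscous term in \eqref{mom} is $O(\sqrt{\nu_\ep})$. Moreover,
\[
\frac12\frac d{dt}\big(\|v\|^2+\|Z\|^2\big)=\ip U{\partial_tv+\RE\dot Z}+\ip F{\omega\IM\dot Z}.
\]
Discarding the dissipation and the term $\|y^1\|^2/\tau$, we obtain
\[
\big[\En\big]_0^t\le-\int_0^t\ip{y^1}{\partial_tv+\RE\dot Z+U/\tau}+\ip{y^3}{\omega\IM\dot Z}+\ip{\bT(Y)+r\bI}{\nabla U}\,ds+o(1).
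\]

Expand the quadratic form $\bT(Y_*+y)$. By \eqref{b4}, the contributions of $\bT(y)$ and $r$ are at most $c\|\nabla U\|_{L^\infty}\En+o(1)$. The part linear in $y$ is
\[
\ip{y^1}{2D(U)U}+\ip{y^2}{2q\sigma\Div W}+\ip{y^3}{-2\kappa D(U)F+\kappa F\Div W}.
\]
By \eqref{b2} and \eqref{w1}, its middle term equals $-\ip{y^3}{2q\nabla(\sigma\Div W)}+O(\ep)$.

The remaining part is a time derivative. Indeed, $\ep\partial_t\sigma=-\Div W+O(\ep)$ and $\ep\partial_tU=-\nabla\sigma+\kappa F+O(\ep)$, so
\begin{align*}
\ep\frac d{dt}\int_\Omega\frac12\sigma|U|^2+\frac{1-2q}6\sigma^3\,dx
&=\int_\Omega\Big(q\sigma^2-\frac12|U|^2\Big)\Div W+\kappa\sigma F\cdot U\,dx+O(\ep)\\
&=\ip{\bT(Y_*)}{\nabla U}+O(\ep).
\end{align*}
Its time integral is therefore $O(\ep)$.

Finally, $\partial_tv+U/\tau+2D(U)U=Q_1+G$, where $G=\partial_tv+v/\tau+v\cdot\nabla v+\frac12\nabla|v|^2$. By \eqref{euler}, $\HH G=0$. Lemma \ref{Lav} with $\theta=0$ removes $G$.
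\end{proof}

\subsection{Asymptotic limit $\ep\to0$}

Let $\kappa\notin\K(\Omega)$. Choose finite sets $\Sigma_\delta$ that increase to the set of all eigenvalues as $\delta\to0$, and put
\[
Z_0^\delta=\Pi_{1/\delta}P_cZ_0+\sum_{\lambda\in\Sigma_\delta}P_\lambda Z_0 .
\]
For fixed $\delta$, we apply Lemma \ref{Lrel} to the profile \eqref{prof} with datum $Z_0^\delta$. Write it as $Z=Z_c+\sum Z_\lambda$. Then
\begin{equation}\label{dotZ}
\dot Z=-\frac Z{2\tau}-\sum_{\lambda\in\Sigma_\delta}P_\lambda(v\cdot\nabla Z_\lambda).
\end{equation}
We show that the last integral in \eqref{rel} is $o(1)$.

\begin{enumerate}
\item \emph{Damping.} The terms containing $\tau$ add up to $(2\tau)^{-1}\big(\ip{y^1}W-\ip{y^3}{\omega^2F}\big)$. Their integral is $O(\ep)$, by \eqref{lin} and the second relation in \eqref{star} with $g=W$.

\item \emph{Continuous spectrum.} By (D), the fields $Z_c$, $\omega^{-1}Z_c$ and their images under $A$ tend to zero in $L^1(0,T;W^{1,\infty})$. Each remaining term of $Q_1,Q_3$ that involves $Z_c$ is the product of a factor tending to zero in $L^1(0,T;L^\infty)$ and a factor bounded in $L^\infty(0,T;L^2)$. We may therefore replace $Z$ by $\sum Z_\lambda$. What is left is a finite sum of expressions of the form considered in Lemma \ref{Lav}.

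\item \emph{Terms quadratic in $Z$.} Their frequencies are $\theta=\pm\omega_\lambda\pm\omega_{\lambda'}$. By (N) and $\omega^2\ge\kappa$, we have $\ker(\omega^2-\theta^2)=\{0\}$. The coefficients $a$ come from $\nabla|W|^2$, so $\HH a=0$. Lemma \ref{Lav} applies.

\item \emph{Terms linear in $Z$.} Write $Z_\lambda=e^{-i\theta t/\ep}B$ with $\theta=\omega_\lambda$. Since $B$ is a gradient, $D(B)v=v\cdot\nabla B$. By \eqref{Q} and \eqref{dotZ}, the coefficients of $e^{-i\theta t/\ep}$ are
\[
a=D(v)B+v\cdot\nabla B-\frac12P_\lambda(v\cdot\nabla B),\qquad
a'=\frac{i\kappa}\theta D(v)B+\frac{i\theta}2P_\lambda(v\cdot\nabla B).
\]
Hence $P_\lambda(a'-i\theta a)=i(\kappa/\theta-\theta)P_\lambda(D(v)B)$. This vanishes. Indeed, if $\psi$ and $\psi'$ are Neumann eigenfunctions with the same eigenvalue $\lambda$, integration by parts gives
\[
2\ip{D(v)\nabla\psi}{\nabla\psi'}=\ip v{\nabla(\lambda\psi\psi'-\nabla\psi\cdot\nabla\psi')}=0 .
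\]
So Lemma \ref{Lav} applies again. The terms with $\theta=-\omega_\lambda$ are the complex conjugates.
\end{enumerate}

The norms $\|B_\lambda\|$ are conserved. Therefore \eqref{ell} and (D) give
\[
\limsup_{\ep\to0}\int_0^T\|\nabla U\|_{L^\infty}dt\le T\Big(\sup_t\|\nabla v\|_{L^\infty}+c\|\omega^kP_pZ_0\|\Big),
\]
and this bound is \emph{independent of $\delta$}. By \eqref{data} and \eqref{data2}, $\En(0)\to\frac12\|Z_0-Z_0^\delta\|^2$. Gronwall's lemma yields
\begin{equation}\label{gr}
\limsup_{\ep\to0}\ \esssup_t\En\le c\|Z_0-Z_0^\delta\|^2,
\end{equation}
with $c$ independent of $\delta$.

\subsection{Asymptotic limit $\delta\to0$}

The profiles with data $Z_0$ and $Z_0^\delta$ differ in $L^2$ by at most $\|Z_0-Z_0^\delta\|$, at all times. Letting $\delta\to0$ in \eqref{gr}, we obtain $\esssup_t\|Y-Y_*\|\to0$ for the full profile. With \eqref{b2} and \eqref{weak0}, this proves \eqref{C1} and \eqref{C2}.

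If $P_pZ_0=0$, then (D) and the same approximation give $W\to0$ in $L^2((0,T)\times K)$. Conversely, suppose that $W\to0$ in this sense for all compact $K$. Since $W$ is bounded in $L^\infty(0,T;L^2)$, we have $\ip W{\overline{B_\lambda}}\to0$ in $L^2(0,T)$. On the other hand,
\[
\int_0^Te^{i\omega_\lambda t/\ep}\ip W{\overline{B_\lambda}}\,dt\to\frac12\|P_\lambda Z_0\|^2\int_0^Te^{-t/2\tau}dt .
\]
Hence $P_pZ_0=0$. In view of Proposition \ref{PK}, Theorem \ref{T2} is proved.

\section{Arbitrary Debye length -- proofs of Theorem \ref{T3} and Proposition \ref{Pball}}\label{all}

\subsection{A partially averaged profile}

Without (N) and (D), the profile must retain its nonlinear self-interaction. We average this interaction over a bounded interval of fast time. Powers of $\omega$ can then be traded for time derivatives, which avoids compatibility conditions on the boundary.

Fix a real $\chi\in C_c^\infty(\R)$ with $\int\chi=1$. For $Z\in\G_b$, with $Q_1,Q_3$ given by \eqref{WF} and \eqref{Q}, put
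\[
\mathcal N(t,Z)=\Pi_bQ_1+i\omega^{-1}\Pi_bQ_3,\qquad
\mathcal N_\chi(t,Z)=\int_\R\chi(s)e^{is\omega}\mathcal N(t,e^{-is\omega}Z)\,ds .
\]
Let $Z$ solve the ordinary differential equation in $\G_b$
\begin{equation}\label{ode}
\partial_tZ+\frac i\ep\omega Z+\mathcal N_\chi(t,Z)=0,\qquad Z(0)=\Pi_bZ_0 .
\end{equation}

\begin{Lemma}\label{Lode}
The norm $X=\|\omega^3Z\|$ satisfies $X'\le C(X+X^2)$, with $C$ as in Theorem \ref{T3}. In particular, $C$ is independent of $\ep$ and $b$.
\end{Lemma}

\begin{proof}
Freeze $t$, and let $W,F,\sigma,Q_1,Q_3$ be evaluated on $e^{-is\omega}Z(t)$. We denote $s$-derivatives by superscripts. On this wave $\omega^6=-\partial_s^6$, so three integrations by parts give
\[
\frac12\frac d{dt}X^2=-\int_\R\ip{(\chi Q_1)^{(3)}}{W^{(3)}}+\ip{(\chi Q_3)^{(3)}}{F^{(3)}}\,ds .
\]
We write the contribution of the last term of $Q_3$ as $2q\ip{(\chi\sigma\Div W)^{(3)}}{\sigma^{(3)}}$.

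By \eqref{ell}, the fields $W^{(j)},\sigma^{(j)},F^{(j)}$ are bounded by $cX$ in $W^{2,2}$ for $j\le1$, in $W^{1,2}$ for $j=2$, and in $L^2$ for $j=3$. The same bound holds for $W,F$ in $W^{1,\infty}$ and for $F^{(3)}$ in $W^{1,2}$.

Apply Leibniz's rule. The terms containing no derivative of $W$ in $x$ are bounded by $cX^2$. Any other term contains a product of $\nabla W^{(l)}$ with $v$, $W^{(j)}$, $\sigma^{(j)}$ or $F^{(j)}$, where $j+l\le3$. For $l=0,1,2$, this product is bounded in $L^2$ by $c(X+X^2)$. Here we use H\"older's inequality with exponents $(\infty,2)$, $(4,4)$ and $(2,\infty)$, respectively.

The terms with $l=3$ are $\chi$ times
\[
2\ip{U\cdot\nabla W^{(3)}}{W^{(3)}},\quad \kappa\ip{F\Div W^{(3)}-2F\cdot\nabla W^{(3)}}{F^{(3)}},\quad 2q\ip{\sigma\Div W^{(3)}}{\sigma^{(3)}} .
\]
In the first two we integrate by parts in $x$. There are no boundary terms, since all the fields are tangent. In the third we use $\Div W^{(3)}=-\partial_s\sigma^{(3)}$ and integrate by parts in $s$, which gives $q\int\ip{\partial_s(\chi\sigma)}{(\sigma^{(3)})^2}ds$. Each result is bounded by $c(X^2+X^3)$.
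\end{proof}

By Lemma \ref{Lode}, $X/(1+X)$ grows at most by the factor $e^{Ct}$. Under \eqref{small}, the solution of \eqref{ode} therefore exists on $[0,T]$, and $X$ is bounded independently of $\ep$ and $b$. By \eqref{ell}, so are $\|\nabla U\|_{L^\infty}$ and the $W^{1,2}$ norms of $Q_1$ and $Q_3$.

\subsection{Proof of Theorem \ref{T3}}

Apply Lemma \ref{Lrel} with $\dot Z=-\mathcal N_\chi$. The last integrand in \eqref{rel} is the sum of three terms:
\begin{align*}
J_1&=\ip{y^1}{\RE(\mathcal N-\mathcal N_\chi)}+\ip{y^3}{\omega\IM(\mathcal N-\mathcal N_\chi)},\\
J_2&=\ip{y^1}{\HH Q_1},\\
J_3&=\ip{y^1}{(\HH^\perp-\Pi_b)Q_1}+\ip{y^3}{(\HH^\perp-\Pi_b)Q_3}.
\end{align*}

The function $\chi_1(s)=1_{s>0}-\int_{-\infty}^s\chi$ has compact support, and $\chi_1'=\delta_0-\chi$. Let $g(t)=\mathcal N_{\chi_1}(t,Z(t))$. By \eqref{ode},
\[
(\ep\partial_t+i\omega)g=\int_\R\chi_1(s)\,\partial_s\big[e^{is\omega}\mathcal N(t,e^{-is\omega}Z)\big]ds+O(\ep)=\mathcal N_\chi-\mathcal N+O(\ep).
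\]
Use the first relation in \eqref{star} with $\RE g$, and the second with $\omega\IM g$. Their sum gives $\int_0^tJ_1\,ds=O(\ep)$.

Next, $\HH Q_1=\HH h$ with $h=2D(v)W+2D(W)v$. For fixed $b$, the field $W$ is bounded in $C^{1,\alpha}$, while $v(t)$ ranges over a compact subset of $W^{1,2}$. So the fields $h(t)$ stay in a compact subset of $L^2$. Up to an arbitrarily small uniform error, we may thus replace $J_2$ by a finite sum of terms $\ip{y^1}\xi\ip\xi h$ with solenoidal $\xi\in\Test$. By \eqref{slow}, the first factor is within $O(\ep)$ of a function bounded in $W^{1,2}(0,T)$. Since $W=-\ep\partial_tF+O(\ep)$, the second factor has a primitive of order $\ep$. Integration by parts gives $\int_0^tJ_2\,ds=o(1)$.

Finally, $|J_3|\le cb^{-1/4}$ by \eqref{tail}. Gronwall's lemma now yields
\[
\limsup_{\ep\to0}\ \esssup_t\En\le c\big(\|Z_0-\Pi_bZ_0\|^2+b^{-1/4}\big),
\]
with $c$ independent of $b$. The field $\HH y^1=\HH[\sqrt\vr u]-v$ does not depend on $b$. Letting $b\to\infty$ and recalling \eqref{weak0}, we obtain \eqref{C2}. This proves Theorem \ref{T3}.

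\subsection{Proof of Proposition \ref{Pball}}

Here $q=1/3$, and $\kappa=\frac35\bar n^{1/3}$ can take any positive value. The nonconstant radial Neumann eigenfunctions are $\psi_j=\sin(k_j|x|)/|x|$, with eigenvalues $\lambda_j=k_j^2$. The function $\sin^2(k_1s)$ is not a finite linear combination of $s^2$ and the functions $s\sin(k_js)$. Hence $I_j=\int_\Omega\psi_1^2\psi_j\,dx$ is nonzero for infinitely many $j$.

Take such a $j$ with $\lambda_j>4\lambda_1$, and let $\kappa=(\lambda_j-4\lambda_1)/3$. Then $\omega_{\lambda_j}=2\theta$, where $\theta=\omega_{\lambda_1}$. For the data $\vr_0=1$, $u_0=\nabla\psi_1$, $\phi_0=0$, we have $v=0$ and
\[
Y_*=e^{-t/2\tau}\Big(\cos\frac{\theta t}\ep\,\nabla\psi_1,\ \frac{\lambda_1}\theta\sin\frac{\theta t}\ep\,\psi_1,\ -\frac1\theta\sin\frac{\theta t}\ep\,\nabla\psi_1\Big).
\]
Integration by parts gives
\[
\ip{\nabla\psi_1\otimes\nabla\psi_1-\tfrac12|\nabla\psi_1|^2\bI}{\nabla^2\psi_j}=\tfrac12\lambda_1\lambda_jI_j,\qquad
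\ip{|\nabla\psi_1|^2}{\psi_j}=\big(\lambda_1-\tfrac12\lambda_j\big)I_j .
\]
It follows that $\ip{\bT(Y_*)}{\nabla^2\psi_j}=e^{-t/\tau}\big(c_1+\frac12c_2\cos(2\theta t/\ep)\big)$, where $c_1$ is a constant and
\[
c_2=\lambda_jI_j\Big(\frac{\lambda_j}4+\frac{q\lambda_1^2}{\theta^2}+\frac{\kappa\lambda_1}{2\theta^2}\Big)\ne0 .
\]

Suppose that \eqref{C1} holds, and consider \eqref{mode} with $g=\nabla\psi_j$. Then $a\to0$ uniformly. Also $M\to\sigma$ in $L^\infty(0,T;L^1)$ by \eqref{b2}, and $Y$ is bounded in $L^\infty(0,T;L^2)$. To pass to the limit in the quadratic terms we need $M\to\sigma$ in $L^2$, which we obtain from the energy inequality. Indeed, $Y-Y_*$ tends to zero against $Y_*$, so
\[
\tfrac12\|Y-Y_*\|^2=\tfrac12\|Y\|^2-\tfrac12\|Y_*\|^2+o(1).
\]
By \eqref{w3} and \eqref{C1}, $\frac12\|Y(t)\|^2\le\frac12\|u_0\|^2-\tau^{-1}\int_0^t\|W\|^2ds+o(1)$, and the right side equals $\frac12\|Y_*(t)\|^2+o(1)$. Thus $Y-Y_*\to0$ in $L^\infty(0,T;L^2)$. By \eqref{b4}, both $\bT(Y)-\bT(Y_*)$ and $r$ tend to zero in $L^\infty(0,T;L^1)$.

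Integrating \eqref{mode} and letting $\ep\to0$, we arrive at $0=\frac14c_2\int_0^te^{-s/\tau}ds$. This is a contradiction, and Proposition \ref{Pball} is proved.

\end{document}
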